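\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\co}{\colon}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Nearly tangent lines and multiplicity of vector fields]
{Nearly tangent lines and bi-Lipschitz invariance of the multiplicity
  of holomorphic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{bi-Lipschitz, holomorphic foliation, algebraic multiplicity}

\begin{abstract}
  The algebraic multiplicity of a germ of holomorphic foliation by
  curves in $\C^3$ is proved to be a bi-Lipschitz invariant. This
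  answers the metric version of Mattei's multiplicity question in
  dimension three. The singularity need not be isolated, and the
  homeomorphism need not be subanalytic or differentiable. More
  precisely, a bi-Lipschitz equivalence changes the length of the
  generating vector field by a bounded factor. In arbitrary dimension
  the multiplicity is proved invariant when the initial form has an
  eigenvector with nonzero eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

A germ of holomorphic foliation by curves in $(\C^n,0)$, $n\ge2$, is
generated by a vector field $v$ which is \emph{saturated}, i.e., whose
zero set has codimension at least $2$. This field is unique up to a
unit. If $v=v_m+v_{m+1}+\cdots$ is its expansion in homogeneous terms,
with $v_m\ne0$, then $v_m$ is the \emph{initial form} of $v$ and $m$
is the \emph{algebraic multiplicity} of the foliation. Two foliations
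are topologically (bi-Lipschitz) equivalent if a germ of homeomorphism
(bi-Lipschitz homeomorphism) of $(\C^n,0)$ takes the leaves of one to
the leaves of the other.

By analogy with Zariski's question for hypersurfaces, Mattei asked
whether $m$ is a topological invariant of plane foliations (see
\cite{R3}), and the question has since been studied in all
dimensions. Camacho, Lins Neto and Sad \cite{CLS} proved topological
invariance of the Milnor number and, for the plane foliations called
generalized curves, of the multiplicity. Rosas proved that $m$ is
invariant under $C^1$ equivalences in every dimension \cite{R2}. In
dimension two he proved the same for equivalences which are
differentiable at the origin \cite{R1} and for bi-Lipschitz
equivalences \cite{R3}. See \cite{CRS} for more recent results under
other hypotheses.

As far as we know, the bi-Lipschitz question has remained open for
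every $n\ge3$. One difficulty is that a plane foliation always has an
invariant curve through the singular point \cite{CS}, while a
foliation of $(\C^3,0)$ may have none \cite{GL}. The corresponding
question for analytic sets is also sensitive to dimension.
Multiplicity is an ambient bi-Lipschitz invariant of hypersurfaces in
$\C^3$ \cite{FS} and in $\C^4$ \cite{S2}, but not of general sets of
dimension three \cite{BFSV}.

We settle the case $n=3$. Theorem \ref{th:main} says that \emph{if $h$
  is a bi-Lipschitz equivalence between the foliations of $(\C^3,0)$
  generated by saturated fields $v$ and $v'$, then $|v'(h(x))|/|v(x)|$
  is bounded above and below by positive constants. In particular the
  algebraic multiplicities are equal.} Note that $h$ is not assumed to
respect the time along the leaves in any way.

For $n\ge4$ our answer is partial. We prove (Theorem \ref{th:eigen})
that \emph{in any dimension the multiplicity is preserved by
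  bi-Lipschitz equivalences if $v_m(x)=\kappa x$ for some $x\ne0$ and
  $\kappa\ne0$.} This includes every dicritical germ, that is, every
germ whose initial form is a polynomial multiple of the radial
field. The main work in dimension three concerns initial forms without
such an eigenvector.

The proof starts by rescaling $h$, as Sampaio \cite{S1} does for
tangent cones of sets. The initial form need not be saturated, and its
foliation does not record the common factor of its components. We keep
track of this factor by winding numbers of the change of time along
the leaves (Section \ref{sec:adm}). The use of such homotopy data goes
back to \cite{CLS}. A homogeneous field of degree $d$ on $\C^3$
induces a foliation of $\PP^2$, which has $d^2+d+1$ singular points,
counted with multiplicity, when they are isolated. But $h$ need not
take lines to lines, so it induces no map of $\PP^2$. We get around
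this by showing that \emph{a complex line which is nearly tangent to
  the foliation is mapped close to a complex line}, with an error
which is linear in the angle (Proposition \ref{prop:lines}). So the
angle between the field and the radial direction is preserved up to a
logarithmic factor. The multiplicities of the singular points can then
be read off from thin zones around the singular lines (Section
\ref{sec:line}). That last step adapts the way in which the contact
orders of a plane curve are recovered from its metric; see Neumann and
Pichon \cite{NP}.

\section{Admissible equivalences}\label{sec:adm}

We write $A\asymp B$ if $C^{-1}B\le A\le CB$ for some constant $C>0$,
and $\wind f$ for the winding number of a loop $f$ in
$\C\setminus\{0\}$. The letter $C$ denotes constants which may change
from line to line.

Let $v$ and $v'$ be holomorphic vector fields on connected open sets
$W,W'\subset\C^n$, $n\ge2$. They are not identically zero, but they
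need not be saturated. Let $\phi_t$ and $\phi'_t$ be their local flows
in complex time. For a bi-Lipschitz homeomorphism $h\co W\to W'$ put
$$\Omega=\{x\in W~|~v(x)\ne0,\ v'(h(x))\ne0\}\,.$$
We call $h$ an \emph{equivalence} if, for each $x\in\Omega$, it maps
some plaque of $v$ through $x$ into a plaque of $v'$. This holds if
$h$ takes leaves to leaves, since a leaf meets a flow box in at most
countably many plaques. For an equivalence we can write
$$h(\phi_t(x))=\phi'_{\tau(x,t)}(h(x))\,,\qquad \tau(x,0)=0\,.$$
Using flow boxes one sees that, for $x$ in a compact subset of
$\Omega$, the function $\tau$ is defined and continuous on a fixed
disk $|t|<\epsilon$, is injective in $t$, and satisfies
$|\tau|\le C|t|$. Here $\epsilon$ and $C$ depend only on the Lipschitz
constant and on upper and lower bounds for the fields on fixed
neighborhoods of the compact set and its image. By invariance of
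domain $\tau(x,\cdot)$ is open, so $h^{-1}$ is an equivalence too.

\begin{definition}
  An equivalence is \emph{admissible} if
  $$\wind\tau(c,t)=\wind t$$
  for every loop $c$ in $\Omega$ and every loop $t$ in a sufficiently
  small punctured disk around $0\in\C$.
\end{definition}

The inverse of an admissible equivalence is admissible. Multiplying
$v$ or $v'$ by a nonzero constant does not affect admissibility.

\begin{proposition}\label{prop:adm}
  Let $h$ be an equivalence between saturated fields, with $W$ a ball
  or $\C^n$. Then there is a sign $\sigma$ such that
  $\wind\tau(c,t)=\sigma\wind t$ for all $c$ and all small $t$. If
  $\sigma=-1$ then $\overline h$ is an admissible equivalence between
  $v$ and the field $x\mapsto\overline{v'(\overline x)}$.
\end{proposition}
\begin{proof}
  The closed set $W\setminus\Omega$ is covered by countably many
  Lipschitz images of subsets of ${\mathbb R}^{2n-4}$. So a generic
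  small translate of a Lipschitz path or disk avoids it, and $\Omega$
  is connected and simply connected. We may therefore deform $c$ to a
  fixed point $x$, and then $\sigma$ is the local degree of the
  embedding $\tau(x,\cdot)$. Conjugating the target replaces $\tau$ by
  $\overline\tau$.
\end{proof}

We say that a pair of integers $(k,k')$ \emph{occurs} in dimension $n$
if there is an admissible equivalence $h\co\C^n\to\C^n$, with
$h(0)=0$, between nonzero homogeneous polynomial fields of degrees $k$
and $k'$. The next proposition reduces our problem to the study of
these pairs.

\begin{proposition}[Rescaling]\label{prop:rescale}
  Let $h$ be an admissible equivalence between $v$ and $v'$, and let
  $m$ and $m'$ be the orders of $v$ at $x_0$ and of $v'$ at $h(x_0)$.
  \begin{enumerate}
  \item There is an admissible equivalence of $\C^n$, fixing $0$,
    between the initial forms of $v$ and $v'$ at these points. Thus
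    $(m,m')$ occurs.
  \item If no pair $(k,k')$ with $k\le m$, $k'\le m'$ and $k\ne k'$
    occurs, then $|v'\circ h|\asymp|v|$ near $x_0$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $x_j\to x_1\in W$ and $\rho_j\to0^+$. Suppose that positive
  multiples of $v(x_j+\rho_j\xi)$ and $v'(h(x_j)+\rho_j\xi)$ converge,
  locally uniformly in $\xi\in\C^n$, to nonzero fields $p$ and
  $p'$. The maps
  $$h_j(\xi)=\bigl(h(x_j+\rho_j\xi)-h(x_j)\bigr)/\rho_j$$
  are admissible equivalences between these multiples. By the
  Arzel\`a--Ascoli theorem a subsequence converges to a bi-Lipschitz
  homeomorphism $h_\infty$ of $\C^n$ fixing $0$. Over a compact set on
  which $p$ and $p'\circ h_\infty$ do not vanish, the functions
  $\tau_j$ are defined on a fixed disk and converge uniformly. So
  $h_\infty$ is an equivalence between $p$ and $p'$. The limit of the
  $\tau_j$ does not vanish for $t\ne0$, because $h_\infty$ is
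  injective. Winding numbers thus pass to the limit, and $h_\infty$ is
  admissible. Taking $x_j=x_0$ gives (1).

  For (2), let $a_k(x)$ be the norm of the term of degree $k$ in the
  Taylor series of $v$ at $x$. Restrict $x$ to a small closed ball
  around $x_0$, so that $a_m(x)\asymp1$, and put
  $$f_x(s)=\max_{0\le k\le m}\bigl(\log a_k(x)+ks\bigr)\,,\qquad s\le0\,.$$
  Define $f'_x$ in the same way from $v'$, $h(x)$ and $m'$. The
  half-line splits into at most $m+m'+1$ intervals on which both
  functions are affine. We claim that those on which the two slopes
  differ have length bounded independently of $x$.

  If not, there are points $x_j$, which we may assume convergent, and
  intervals $[s_j-j,s_j+j]$ on which the slopes are fixed integers
  $k\ne k'$. Put $\rho_j=e^{s_j}$ and consider
  $v(x_j+\rho_j\xi)/(a_k(x_j)\rho_j^k)$. Its term of degree $k$ has
  norm $1$, and its other terms of degree at most $m$ have norm at
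  most $e^{-j}$. The rest of the series is $O(\rho_j)$ on compact
  sets, since $a_k\rho_j^k\ge a_m\rho_j^m$. So a subsequence converges
  to a nonzero homogeneous field of degree $k$. The same applies to
  $v'$, so $(k,k')$ occurs, contrary to assumption.

  Since $f_x(0)$ and $f'_x(0)$ are bounded, the claim shows that
  $f_x-f'_x$ is bounded uniformly in $x$ and $s$. As $s\to-\infty$ we
  have $e^{f_x(s)}\to|v(x)|$ and $e^{f'_x(s)}\to|v'(h(x))|$, and (2)
  follows.
\end{proof}

\section{Nearly tangent lines}\label{sec:lines}

For nonzero $\xi,\eta\in\C^n$ put
$$\delta(\xi,\eta)=\frac{|\xi\wedge\eta|}{|\xi|\,|\eta|}\,.$$
This is the sine of the angle between the complex lines $\C\xi$ and
$\C\eta$. It is a metric on $\PP^{n-1}$, and
$\delta(\xi,\eta)\le|\xi-\eta|/|\xi|$.

\begin{proposition}\label{prop:lines}
  Given $n$ and $L$, there are $\theta_0>0$ and $C$ with the following
  property. Let $h\co\C^n\to\C^n$ be an admissible $L$--bi-Lipschitz
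  equivalence between $v$ and $v'$. Let $\ell$ be an affine complex
  line with direction $\xi$, almost all of whose points are in
  $\Omega$, and suppose $\delta(\xi,v(x))\le\theta\le\theta_0$ on
  $\ell\cap\Omega$. Then for $a,b,c\in\ell$ with $0<|b-a|\le|c-a|$,
  \begin{equation}\label{eq:secants}
    \delta\bigl(h(b)-h(a),\,h(c)-h(a)\bigr)\le
    C\theta\Bigl(1+\log\frac{|c-a|}{|b-a|}\Bigr)\,.
  \end{equation}
  In particular, if $\theta=0$ then $h(\ell)$ is an affine complex
  line, and $h\co\ell\to h(\ell)$ preserves orientation.
\end{proposition}
\begin{proof}
  Assume $|\xi|=1$. For $x\in\ell\cap\Omega$ choose $\lambda\in\C$
  with $|\lambda v(x)|=1$ and $|\lambda v(x)-\xi|\le2\theta$. Comparing
  $x+t\xi$ with $\phi_{\lambda t}(x)$ we get, as $t\to0$,
  \begin{equation}\label{eq:derivative}
    \bigl|h(x+t\xi)-h(x)-\tau(x,\lambda t)\,v'(h(x))\bigr|
    \le(2L\theta+o(1))\,|t|\,.
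  \end{equation}
  The restriction of $h$ to $\ell$ is differentiable almost
  everywhere. Write its differential at $x$ as $t\mapsto A(t)e+B(t)$,
  where $e=v'(h(x))/|v'(h(x))|$, the map $A\co\C\to\C$ is real linear,
  and $B(t)$ is orthogonal to $\C e$. By \eqref{eq:derivative} we have
  $\|B\|\le2L\theta$, so $|A(t)|\ge(L^{-1}-2L\theta)|t|$. Also $A(t)$
  differs from $\tau(x,\lambda t)|v'(h(x))|$ by at most
  $(2L\theta+o(1))|t|$. If $4L^2\theta_0<1$ these two functions have
  the same winding number on a small circle, so $A$ preserves
  orientation.

  Inequality \eqref{eq:secants} is now a consequence of the next
  lemma. For $\theta=0$ it says that $h(\ell)$ lies in a complex line,
  and a bi-Lipschitz embedding of $\C$ in $\C$ is onto.
\end{proof}

\begin{lemma}\label{lem:plane}
  Given $n$ and $L$, there are $\theta_1>0$ and $C$ with the following
  property. Let $H\co\C\to\C^n$ be an $L$--bi-Lipschitz embedding.
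  Suppose that $dH=Ae+B$ almost everywhere, where $A$, $e$, $B$ are
  measurable, $e$ is a unit vector, $A$ is an orientation preserving
  real linear map of $\C$, and $\|B\|\le\theta\le\theta_1$. Then
  \eqref{eq:secants} holds for $H$.
\end{lemma}
\begin{proof}
  We take $\theta_1\le1/(2L)$, so that $A$ has dilatation at most
  $K=4L^2$. By the measurable Riemann mapping theorem there is a
  $K$--quasiconformal homeomorphism $g$ of $\C$ such that
  $A_{g(\zeta)}\circ dg_\zeta$ is complex linear almost everywhere.
  Then $G=H\circ g$ satisfies $|\overline\partial G|\le\theta\|dg\|$.

  We use two standard properties of $g$ (see \cite{AIM}), with
  constants depending only on $K$. First, $g$ is quasisymmetric with
  control function $C\max(u^K,u^{1/K})$, and hence so is $G$. Second,
  there is $p>2$ such that for every disk $D$ of radius $R$,
  $$\Bigl(R^{-2}\int_D\|dg\|^p\Bigr)^{1/p}\le
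  C\,\frac{\operatorname{diam}g(D)}{R}\,.$$
  Let $T_D$ be the Cauchy transform of $\overline\partial G$ over
  $D$. The second property and H\"older's inequality give
  \begin{equation}\label{eq:cauchy}
    G-T_D\ \text{ is holomorphic on $D$,}\qquad
    \sup_D|T_D|\le C\theta\operatorname{diam}G(D)\,.
  \end{equation}

  After translations we may assume $g(0)=a$ and $G(0)=0$. Put
  $$S(R)=\max_{|\zeta|\le R}|G(\zeta)|\,,\qquad
  E(R)=\min_{\beta\in\C^n}\max_{|\zeta|\le R}|G(\zeta)-\zeta\beta|\le S(R)\,.$$
  We claim that $S(R/8)\ge S(R)/16$ for all $R$ if $\theta_1$ is
  small. Otherwise there is a sequence of counterexamples with
  $\theta\to0$, which we rescale so that $R=S(R)=1$. A subsequence
  converges locally uniformly to a quasisymmetric embedding
  $G_\infty$, which is holomorphic by \eqref{eq:cauchy}. It has
  polynomial growth, so it is a polynomial, say of degree $k$. If
  $k\ge2$ then
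  $|G_\infty(\zeta)-G_\infty(e^{2\pi i/k}\zeta)|=O(|\zeta|^{k-1})$ for
  large $\zeta$, while $|G_\infty(\zeta)|\asymp|\zeta|^k$. This
  contradicts quasisymmetry. So $G_\infty$ is linear and has
  $S(1/8)=1/8$, which proves the claim.

  Let $\beta_R$ realize $E(R)$ and let $D=\{|\zeta|<R\}$. The function
  $F=G-T_D-\zeta\beta_R$ is holomorphic on $D$, is bounded there by
  $E(R)+C\theta S(R)$, and has $|F(0)|\le C\theta S(R)$. By Cauchy's
  inequalities it differs from $F(0)+\zeta F'(0)$ on $|\zeta|\le R/8$
  by at most $\frac1{32}\sup_D|F|$. Hence
  $E(R/8)\le\frac1{32}E(R)+C\theta S(R)$, and by the claim
  $$\frac{E(R/8)}{S(R/8)}\le\frac12\,\frac{E(R)}{S(R)}+C\theta\,.$$
  Since $E/S\le1$, taking the supremum over all $R>0$ gives
  $E(R)\le C\theta S(R)$.

  For small $\theta_1$ we then have $R|\beta_R|\ge S(R)/2$, so
  $\delta(G(\zeta),\beta_R)\le C\theta$ whenever
  $R/2\le|\zeta|\le R$. Passing through a chain of such annuli,
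  $$\delta\bigl(G(\zeta_1),G(\zeta_2)\bigr)\le
  C\theta\bigl(1+\bigl|\log|\zeta_2/\zeta_1|\bigr|\bigr)\,.$$
  Take $\zeta_1=g^{-1}(b)$ and $\zeta_2=g^{-1}(c)$. By the first
  property of $g$, the last factor is at most
  $C(1+\log(|c-a|/|b-a|))$.
\end{proof}

\section{Homogeneous vector fields}\label{sec:hom}

In this section $n\ge2$ is arbitrary. Every nonzero polynomial field
is a product $Pw$ of a polynomial $P$ and a saturated field $w$, and
both are homogeneous if the product is. We write $V(P)$ for the zero
set of $P$.

\begin{proposition}\label{prop:factor}
  Let $h\co\C^n\to\C^n$ be an admissible equivalence between
  polynomial fields $Pw$ and $P'w'$, with $w$ and $w'$ saturated. Then
  $h$ is an admissible equivalence between $w$ and $w'$. Moreover, up
  to constant factors, the irreducible factorizations can be written
  $P=\prod P_i^{k_i}$ and $P'=\prod(P'_i)^{k_i}$ with
  $h(V(P_i))=V(P'_i)$.
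\end{proposition}
\begin{proof}
  Let $\Omega$ refer to the given fields and $\Omega_0$ to $w$ and
  $w'$, so $\Omega$ is open and dense in $\Omega_0$. Around a point of
  $\Omega_0$ take a flow box for $w$ whose image lies in a flow box
  for $w'$. Let $\Delta$ be a plaque of the first box which meets
  $\Omega$, and $\Delta_1$ a component of $\Delta\cap\Omega$. Then
  $h(\Delta_1)$ lies in one plaque $\Delta'$. The zeros of $P$ on
  $\Delta$ and of $P'$ on $\Delta'$ are isolated, so the frontier of
  $\Delta_1$ in $\Delta$ is discrete. Thus $\Delta_1$ is dense in
  $\Delta$ and $h(\Delta)\subset\Delta'$. By continuity every plaque
  of the box is mapped into a plaque. So $h$ is an equivalence between
  $w$ and $w'$. Let $\sigma$ be its sign from Proposition
  \ref{prop:adm}.

  Flowing along $Pw$ from $x$ for a small time $t$ is the same as
  flowing along $w$ for time $P(x)t(1+o(1))$, and likewise in the
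  target. For loops $c$ in $\Omega$ and small loops $t$ this gives
  $$\sigma\bigl(\wind P(c)+\wind t\bigr)=\wind P'(h(c))+\wind t\,.$$
  Taking $c$ constant shows $\sigma=1$, and then
  \begin{equation}\label{eq:wind}
    \wind P(c)=\wind P'(h(c))\,.
  \end{equation}

  Apply \eqref{eq:wind} to a small meridian at a smooth point
  $x\in\Omega_0$ of $V(P)$. If $P'(h(x))$ were nonzero, the meridian
  would lie in $\Omega$, with positive left side and zero right
  side. Such points $x$ are dense in $V(P)$, so
  $h(V(P))\subset V(P')$, with equality by symmetry.

  Let $Z$ be the union of $\C^n\setminus\Omega_0$, the singular set of
  $V(P)$, and the preimage of the singular set of $V(P')$. It is
  closed and of Hausdorff dimension at most $2n-4$, so it does not
  disconnect any connected submanifold of real dimension $2n-2$. The
  sets $V(P_i)$ are therefore the closures of the components of
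  $V(P)\setminus Z$. The same holds in the target, so we can number
  the factors with $h(V(P_i))=V(P'_i)$. Let $k_i$ and $k'_i$ be their
  exponents. For a small meridian $c$ at a point of
  $V(P_i)\setminus Z$, equation \eqref{eq:wind} reads
  $k_i=k'_i\wind P'_i(h(c))$. So $k'_i$ divides $k_i$, and by symmetry
  they are equal.
\end{proof}

\begin{proposition}\label{prop:zeros}
  No pair $(0,k')$ or $(k',0)$ with $k'>0$ occurs. Hence an admissible
  equivalence maps the zero set of $v$ onto the zero set of $v'$.
\end{proposition}
\begin{proof}
  Let $h$ be an admissible equivalence between a constant field $p$
  and a homogeneous field $p'$. By Proposition \ref{prop:factor}, $p'$
  is saturated. So the complement of $\Omega$ has Hausdorff dimension
  at most $2n-4$, and almost every line parallel to $p$ lies in
  $\Omega$. By Proposition \ref{prop:lines} the images of these lines
  are lines. They are at finite Hausdorff distance from each other, so
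  they are all parallel to one vector $\xi$. Their union is dense and
  $p'$ is tangent to them, so $p'$ is a polynomial multiple of
  $\xi$. Being saturated, it is constant. The last statement follows
  from Proposition \ref{prop:rescale}(1).
\end{proof}

By an \emph{eigenvector} of a homogeneous field $p$ we will always
mean a vector $x\ne0$ with $p(x)=\kappa x$ and $\kappa\ne0$.

\begin{theorem}\label{th:eigen}
  Let $v$ and $v'$ be saturated germs in $(\C^n,0)$ which generate
  bi-Lipschitz equivalent foliations. If the initial form of $v$ has
  an eigenvector, then $v$ and $v'$ have the same algebraic
  multiplicity.
\end{theorem}
\begin{proof}
  By Proposition \ref{prop:adm} we may assume that the equivalence is
  admissible. Proposition \ref{prop:rescale}(1) then reduces the
  theorem to the following lemma.
\end{proof}

\begin{lemma}\label{lem:eigen}
  Let $h$ be an admissible equivalence of $\C^n$, fixing $0$, between
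  homogeneous fields $p$ and $p'$ of degrees $d$ and $d'$. If $p$ has
  an eigenvector then $d=d'$.
\end{lemma}
\begin{proof}
  Let $x$ be an eigenvector and $\ell=\C x$. By Propositions
  \ref{prop:zeros} and \ref{prop:lines}, $h$ maps $\ell$ onto a line
  $\ell'$ through $0$, preserving orientation, and $p'$ is tangent to
  $\ell'$ and nonzero on $\ell'\setminus\{0\}$. Identify both lines
  with $\C$, so that the fields become $\kappa s^d$ and
  $\kappa's^{d'}$. Let $c$ be the unit circle in $\ell$ and $t>0$ a
  small constant. Then $\wind(\phi_t(c)-c)=d$. An orientation
  preserving homeomorphism of $\C$ preserves the winding number of the
  difference of two loops, provided this difference never
  vanishes. So $\wind h(c)=1$, and
  $$h(\phi_t(c))-h(c)=\tau(c,t)\,\kappa'h(c)^{d'}(1+o(1))$$
  has winding number $d$. By admissibility the right side has winding
  number $d'$.
\end{proof}

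\section{Vector fields in dimension three}\label{sec:three}

\begin{theorem}\label{th:main}
  Let $v$ and $v'$ be saturated germs of holomorphic vector fields in
  $(\C^3,0)$, and let $h\co(\C^3,0)\to(\C^3,0)$ be a bi-Lipschitz
  equivalence between their foliations. Then
  $$|v'\circ h|\asymp|v|$$
  near $0$. In particular $v$ and $v'$ have the same algebraic
  multiplicity.
\end{theorem}
\begin{proof}
  Conjugating the target does not change $|v'\circ h|$, so by
  Proposition \ref{prop:adm} we may assume $h$ is admissible. Both
  statements now follow from Proposition \ref{prop:rescale} and the
  next theorem.
\end{proof}

\begin{theorem}\label{th:hom}
  If $(d,d')$ occurs in dimension $3$ then $d=d'$.
\end{theorem}

\begin{example}
  The field $(x^3+z^3,\,xz,\,y^2)$ has an isolated singularity, and
  its initial form $w=(0,\,xz,\,y^2)$ is saturated and has no
  eigenvector. So Theorem \ref{th:eigen} does not apply. The zeros of
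  $w$ are the $x$--axis and the $z$--axis. Near the corresponding
  points of $\PP^2$ the induced foliation is generated by $(z,\,y^2)$
  and by $(-xy^2,\,x-y^3)$. These have Milnor numbers $2$ and $5$,
  which add up to $2^2+2+1$. The proof below shows that such numbers
  are preserved.
\end{example}

\begin{proof}[Proof of Theorem \ref{th:hom}]
  Suppose that $(d,d')$ occurs with $d\ne d'$ and with $d+d'$ as small
  as possible. Let $h$ be an admissible equivalence, fixing $0$,
  between homogeneous fields $Pw$ and $P'w'$ of these degrees, with
  $w$ and $w'$ saturated.

  We use the theorem of Fernandes and Sampaio \cite[Theorem 2.3]{FS}:
  two reduced surface germs in $(\C^3,0)$ which correspond under a
  bi-Lipschitz homeomorphism of $(\C^3,0)$ have the same
  multiplicity. Applied to the cones $V(P_i)$ and $V(P_i')$ of
  Proposition \ref{prop:factor}, it gives $\deg P=\deg P'$. That
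  proposition also shows that $(\deg w,\deg w')$ occurs. By minimality
  $P$ and $P'$ are constant, so we may assume that our fields are $w$
  and $w'$. By Proposition \ref{prop:zeros} we have $d,d'\ge1$, and by
  Lemma \ref{lem:eigen} neither field has an eigenvector.

  We first dispose of fields which depend on only two variables.

\begin{lemma}\label{lem:cylinder}
  At every point other than $0$, the order of $w$ is less than $d$ and
  the order of $w'$ is less than $d'$.
\end{lemma}
\begin{proof}
  By symmetry it suffices to treat $w$. Suppose it has order $d$ at a
  nonzero point, which we take to be $(0,1)$ in linear coordinates
  $(y,z)\in\C^2\times\C$. Then $w=(u(y),a(y))$ does not depend on
  $z$. Since $w$ is saturated, its zero set is exactly the
  $z$--axis. The binary form $y\wedge u(y)$ has a zero $y_0\ne0$, so
  $u(y_0)=\kappa y_0$. If $\kappa\ne0$ then $(y_0,a(y_0)/\kappa)$ is
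  an eigenvector. Thus $u(y_0)=0$ and $a(y_0)\ne0$.

  The lines $\ell_s=\{y=sy_0\}$ with $s\ne0$ are therefore leaves. By
  Propositions \ref{prop:zeros} and \ref{prop:lines} their images are
  lines, and these are parallel since they are at finite Hausdorff
  distance. In suitable linear coordinates $(y',z')$ we have
  $h(\ell_s)=\{y'=\eta(s)\}$. By continuity this holds also for $s=0$,
  with $\eta(0)=0$, and $\eta$ is continuous and injective. So the
  zero set of $w'$ is the $z'$--axis.

  Write $w'=(u',a')$. The values of $\eta$ lie in the algebraic cone
  $$Y=\{y'\in\C^2~|~u'(y',z')=0\text{ for all }z'\}\,.$$
  We have $Y\ne\C^2$, since otherwise $w'$ would not be saturated. So
  $Y$ is a finite union of lines. As $\C\setminus\{0\}$ is connected,
  $\eta(s)=\psi(s)y'_0$ for a fixed vector $y'_0$ and a continuous
  injective map $\psi\co\C\to\C$ with $\psi(0)=0$. The binary form
  $a'(s'y_0',z')$ vanishes only for $s'=0$, so it equals
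  $\kappa's'^{\,d'}$ with $\kappa'\ne0$.

  Let $\zeta(s,z)$ be the $z'$--coordinate of $h(sy_0,z)$. Let $s$ run
  once around the unit circle, put $c=(sy_0,0)$, and fix a small
  $t>0$. The definition of $\tau$ gives
  $$\zeta\bigl(s,\,ta(y_0)s^d\bigr)-\zeta(s,0)
  =\tau(c,t)\,\kappa'\psi(s)^{d'}\,.$$
  The right side has winding number $\pm d'$. Each $\zeta(s,\cdot)$,
  $s\in\C$, is injective, so on the left side we may deform the first
  argument of $\zeta$ to the constant $1$. Since $\zeta(1,\cdot)$
  preserves orientation, the winding number is $d$. Hence $d=d'$, a
  contradiction.
\end{proof}

  We return to the proof of Theorem \ref{th:hom}. By the lemma, the
  minimality of $d+d'$, and Proposition \ref{prop:rescale}(2),
  \begin{equation}\label{eq:local}
    |w'\circ h|\asymp|w|\quad\text{near each point }x_0\ne0\,.
  \end{equation}

  The field $w$, taken modulo the radial field, is a section of
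  $T\PP^2\otimes\mathcal O(d-1)$ which vanishes where
  $x\wedge w(x)=0$. As $w$ has no eigenvector, this happens only on
  the finitely many lines $\ell_1,\dots,\ell_q$ of zeros of $w$. Let
  $\mu_i$ be the multiplicity of the zero of the section at
  $\ell_i$. The Euler sequence gives
  \begin{equation}\label{eq:count}
    \sum_i\mu_i=c_2\bigl(T\PP^2\otimes\mathcal O(d-1)\bigr)=d^2+d+1\,.
  \end{equation}
  By Proposition \ref{prop:zeros} the lines of zeros of $w'$ are
  $\ell'_i=h(\ell_i)$, and their multiplicities $\mu'_i$ satisfy
  \eqref{eq:count} with $d'$ in place of $d$. We will reach a
  contradiction by proving $\mu_i=\mu'_i$.

  Fix $x_0\in\ell_i\setminus\{0\}$ and linear coordinates with
  $x_0=(0,0,1)$. Write the points near $x_0$ as $x=(zy,z)$, with
  $y\in\C^2$ small and $z$ near $1$. Then $\mu_i$ is the multiplicity
  at $0$ of the map
  $$U(y)=(w_1-y_1w_3,\ w_2-y_2w_3)(y,1)\,.$$
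  Define $y'$, $z'$ and $U'$ in the same way near $h(x_0)$. Below,
  $y'$ is evaluated at $h(x)$, so that $|y'|\asymp|y|$. For $y\ne0$
  consider the angles
  $$\theta=\delta(x,w(x))\asymp\frac{|U(y)|}{|w(x)|}\,,\qquad
  \theta'=\delta\bigl(h(x),w'(h(x))\bigr)\asymp\frac{|U'(y')|}{|w'(h(x))|}\,.$$
  We claim that
  \begin{equation}\label{eq:tilt}
    \theta'\le C\theta\log(1/|y|)\,.
  \end{equation}

  Since $\theta'\le1$, we may assume $\theta\le\theta_0$. By
  homogeneity $w$ makes the same angle with the line $\C x$ at all its
  nonzero points, so Proposition \ref{prop:lines} applies to this
  line. For small $\rho>0$ put $\Xi=h((1+\rho)x)-h(x)$. Taking $a=x$,
  $b=(1+\rho)x$ and $c=0$ in \eqref{eq:secants} we get
  $$\delta(h(x),\Xi)\le C\theta\log(1/\rho)\,.$$
  By \eqref{eq:derivative}, the derivative of the Lipschitz curve
  $\gamma(t)=h((1+t)x)$, $0\le t\le\rho$, is within $C\theta$ of the
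  line $\C w'(\gamma(t))$ wherever it exists. Moreover
  $\delta\bigl(w'(h(x)),w'(\gamma(t))\bigr)\le C\rho/|w'(h(x))|$.
  Integrating, and using $|\Xi|\asymp\rho$, we find
  $$\delta\bigl(\Xi,w'(h(x))\bigr)\le C\theta+C\rho/|w'(h(x))|\,.$$
  Now choose $\rho=|U(y)|$. By \eqref{eq:local} the last term is at
  most $C\theta$. Since $U$ has an isolated zero, $\rho$ is bounded
  below by a fixed power of $|y|$. Adding the two estimates proves
  \eqref{eq:tilt}.

  The same argument applies to $h^{-1}$. Together with
  \eqref{eq:local} this shows that $|U'(y')|$ and $|U(y)|$ differ by a
  factor of at most $C\log(1/|y|)$. Proposition \ref{prop:line} below
  then gives $\mu_i=\mu'_i$, as required.
\end{proof}

\begin{remark}
  Theorem \ref{th:main} shows that the ideals generated by the
  components of $v$ and $v'$ are bi-Lipschitz equivalent in the sense
  of \cite{BF}. So the log canonical threshold of this ideal and, for
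  an isolated singularity, its \L ojasiewicz exponent are also
  bi-Lipschitz invariants of the foliation. The theorem holds in
  $\C^2$ as well, as one sees by adding a variable on which nothing
  depends.
\end{remark}

\begin{remark}
  We do not know whether Theorem \ref{th:hom} holds in dimensions
  $n\ge4$. Suppose a bi-Lipschitz homeomorphism $h_0$ of $\C^{n-1}$
  fixes $0$ and takes $V(P)$ to $V(P')$, with $P$ and $P'$ irreducible
  and homogeneous. After conjugating the target if necessary,
  $h_0\times\operatorname{id}$ is an admissible equivalence between
  $P(y)\,\partial/\partial z$ and $P'(y)\,\partial/\partial z$. So
  Theorem \ref{th:hom} in dimension $n$ would contain the metric
  Zariski multiplicity conjecture for cones in $\C^{n-1}$; see
  \cite{S2} for the status of that conjecture.
\end{remark}

\section{Multiplicity along a line}\label{sec:line}

For a holomorphic germ $U=(U_1,U_2)\co(\C^2,0)\to(\C^2,0)$ with an
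isolated zero, let $\mu(U)=\dim\mathcal O_2/(U_1,U_2)$. We must
compare $\mu(U)$ and $\mu(U')$ by means of a homeomorphism of
$\C^2\times\C$ which need not preserve the slices $\C^2\times\{z\}$.

\begin{proposition}\label{prop:line}
  Let $U$ and $U'$ be two such germs. Let $h(y,z)=(y',z')$ be a germ
  of bi-Lipschitz homeomorphism of $(\C^2\times\C,0)$ which maps the
  axis $\{y=0\}$ onto itself. Suppose that
  $$|U'(y')|=|U(y)|\,|y|^{o(1)}\quad\text{as }y\to0\,,$$
  uniformly in $z$. Then $\mu(U)=\mu(U')$.
\end{proposition}
\begin{proof}
  Since $|y'|\asymp|y|$, the germs $U$ and $U'$ have the same order
  $\nu$. By symmetry it is enough to prove $\mu(U)\le\mu(U')$. We
  first put the classical formula for $\mu$ in a suitable form.

  Choose linear coordinates $y=(s,t)$ so that the $t$--axis is not
  tangent to the curve $U_1U_2=0$. Up to a unit,
  $U_i=\prod_j(t-\alpha_{ij}(s))$, where the \emph{roots}
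  $\alpha_{ij}$ are convergent Puiseux series of order at least
  $1$. For a Puiseux series $\alpha$ of order at least $1$ and for
  $b\ge1$, give $s$ the weight $1$ and $t$ the weight $b$. The
  weighted order of $U_i(s,\alpha(s)+t)$ is then
  $$I_{i,\alpha}(b)=\sum_j\min\bigl(b,\ord(\alpha-\alpha_{ij})\bigr)\,.$$
  Its right derivative $n_i(\alpha,b)$ is the number of $j$ with
  $\ord(\alpha-\alpha_{ij})>b$. Let $n(\alpha,b)$ be the right
  derivative of the piecewise linear function
  $I_\alpha=\min(I_{1,\alpha},I_{2,\alpha})$. Neither $I_\alpha$ nor
  $\mu$ changes if $U_1$ and $U_2$ are replaced by two independent
  linear combinations.

\begin{lemma}\label{lem:generic}
  For generic linear combinations, each $U_i$ has exactly $\nu$ roots,
  all of order at least $1$, and
  $n_1(\alpha,b)\,n_2(\alpha,b)=n(\alpha,b)^2$ for all $\alpha$ and
  $b$.
\end{lemma}
\begin{proof}
  A generic combination has order $\nu$ and contains the monomial
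  $t^\nu$, which gives the first statement. Let $\alpha_0$ be one of
  the finitely many roots of the original components. The Newton
  polygon of the pair of series $U_i(s,\alpha_0(s)+t)$ has finitely
  many vertices, and none of them cancels in a generic combination. So
  we may assume that the new components satisfy
  $I_{1,\alpha_0}=I_{2,\alpha_0}=I_{\alpha_0}$ for every such
  $\alpha_0$.

  If $n(\alpha,b)=0$ then one of the $n_i(\alpha,b)$ is zero. If
  $n(\alpha,b)>0$ then, computing $n$ with the original components, we
  see that $\ord(\alpha-\alpha_0)>b$ for some $\alpha_0$. Near $b$ the
  functions attached to $\alpha$ agree with those attached to
  $\alpha_0$, so $n_1=n_2=n$.
\end{proof}

  We make this generic choice. For $b>1$, call two roots $\alpha$ and
  $\beta$ of $U_1U_2$ equivalent if $\ord(\alpha-\beta)>b$, and call
  the equivalence classes \emph{clusters} at $b$. For a cluster $K$
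  put $n(K)=n(\alpha,b)$, where $\alpha\in K$. By the lemma,
  $$\mu(U)=\sum_{j,k}\ord(\alpha_{1j}-\alpha_{2k})
  =\nu^2+\int_1^\infty\sum_Kn(K)^2\,db\,.$$
  We make the same choices for $U'$ and use primes for the resulting
  objects. It suffices to show that
  \begin{equation}\label{eq:clusters}
    \sum_Kn(K)^2\le\sum_{K'}n(K')^2
  \end{equation}
  for all but finitely many $b>1$.

  Consider the finite set consisting of $1$, the orders of differences
  of distinct roots, and the break points of $I_\alpha$ for the roots
  $\alpha$, taken for both $U$ and $U'$. Fix $b>1$ outside this set
  and $\epsilon>0$ such that $[b-3\epsilon,b+\epsilon]$ avoids it. Let
  $r\to0^+$. All points $x=(s,t,z)$ considered from now on satisfy
  $|y|\asymp r$ and $z=O(r)$. Let $M(x,\rho)$ be the maximum of $|U|$
  on the ball of radius $\rho$ around $x$. The roots have bounded
  derivatives, so for $\rho=o(r)$,
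  \begin{equation}\label{eq:max}
    M(x,\rho)\asymp\max_i\prod_j\bigl(|t-\alpha_{ij}(s)|+\rho\bigr)\,.
  \end{equation}
  (For the lower bound, vary only $t$.) Put
  $$N(x)=\frac{\log M(x,r^{b-\epsilon})-\log M(x,r^b)}{\epsilon\log(1/r)}\,.$$
  By \eqref{eq:max}, multiplying $\rho$ by a constant changes $M$ by a
  bounded factor. Since $h$ is bi-Lipschitz, our hypothesis gives
  \begin{equation}\label{eq:N}
    N'(h(x))=N(x)+o(1)\,.
  \end{equation}

  Given a determination of the roots at $s$, say that $x$ is
  \emph{near} the cluster $K$ if $|t-\alpha(s)|\le r^{b-2\epsilon}$
  for some $\alpha\in K$. This forces $|s|\asymp r$. For such $s$,
  roots in the same cluster differ by $o(r^b)$ and roots in different
  clusters differ by more than $r^{b-3\epsilon}$. Suppose $x$ is near
  $K$ and $r^b\le\rho\le r^{b-\epsilon}$, and write
  $|t-\alpha(s)|+\rho=r^e$. Then $b-3\epsilon\le e\le b$, and
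  \eqref{eq:max} becomes $M(x,\rho)\asymp r^{I_\alpha(e)}$. On this
  interval $I_\alpha$ is affine with slope $n(K)$. If, on the other
  hand, $x$ is near no cluster, then $\rho$ is negligible in every
  factor of \eqref{eq:max}. We conclude:
  \begin{enumerate}
  \item[(a)] $N(x)=n(K)+o(1)$ if $t=\alpha(s)$ with $\alpha\in K$;
  \item[(b)] $N(x)\le n(K)+o(1)$ if $x$ is near $K$;
  \item[(c)] $N(x)=o(1)$ if $x$ is near no cluster.
  \end{enumerate}

  Fix a determination of the roots around $s=r$. For each cluster $K$
  with $n(K)>0$ choose $\alpha_K\in K$ and put
  $x_K=(r,\alpha_K(r),0)$. The roots in $K$ have a common tangent line
  $T_K\subset\C^2$. If $T_{K_1}=T_{K_2}$ then $x_{K_1}$ and $x_{K_2}$
  are at distance $o(r)$, and so are their images. For each tangent
  line we can therefore choose a single determination of the roots of
  $U'$, on a disk of radius $o(r)$ containing the $s'$--coordinates of
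  all the corresponding points $h(x_K)$. By \eqref{eq:N} and (a)--(c),
  for small $r$ the point $h(x_K)$ is near a cluster $K'$ with
  $n(K')\ge n(K)$. To prove \eqref{eq:clusters} we show that
  $K\mapsto K'$ is injective. Suppose $K_1$ and $K_2$ give the same
  $K'$.

  We first show $T_{K_1}=T_{K_2}$. By Lemma \ref{lem:generic}, $K'$
  contains roots of both components of $U'$, so the terms of degree
  $\nu$ of $U'$ vanish on $T_{K'}$. The points $h(x_{K_i})$ are within
  $o(r)$ of two points of $T_{K'}\times\C$. Join these by a path in
  $T_{K'}\times\C$ with $|y'|\asymp r$ and $z'=O(r)$. On this path
  $|U'|=O(r^{\nu+1})$, so on its preimage $|U|=o(r^\nu)$. The
  $y$--coordinate of the preimage thus stays within $o(r)$ of the
  finitely many tangent lines of $U_1=0$. Since $|y|\asymp r$, it
  stays close to a single one of them, so $T_{K_1}=T_{K_2}$.

  In particular the same determination was used at both points
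  $h(x_{K_i})$. Choose $\alpha'\in K'$. These points are within
  $O(r^{b-2\epsilon})$ of two points of the surface $t'=\alpha'(s')$,
  which we join by a path of diameter $o(r)$ in that surface. By (a)
  and \eqref{eq:N} we have $N\ge1-o(1)$ on the preimage of the
  path. By (c) each point of the preimage is near some cluster, for
  the determination fixed around $s=r$. By connectedness it is always
  the same cluster $K$. The ends of the preimage are within
  $O(r^{b-2\epsilon})$ of $x_{K_1}$ and $x_{K_2}$, while distinct
  clusters are more than $r^{b-3\epsilon}$ apart. Hence $K_1=K=K_2$.
\end{proof}

\end{document}
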